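\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\bflambda{\boldsymbol{\lambda}}
\def\calI{\mathcal I}
\def\calC{\mathcal C}
\def\calH{\mathcal H}
\def\Zset{\mathbb Z}
\def\Cset{\mathbb C}
\def\Ex{\mathbb E}
\let\epsilon=\varepsilon

\title[Percolation and zeros of the independence polynomial]{Percolation, zeros of the independence polynomial,\\ and a converse to the Heilmann--Lieb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C31, 05C69, 05C75, 60K35, 82B20}

\begin{document}

\begin{abstract}
The hard-core model has no phase transition on line graphs (Heilmann and Lieb), on claw-free graphs (Chudnovsky and Seymour), or on bounded-degree graphs excluding an induced subdivided claw (Jerrum and Patel). We give a general criterion in terms of percolation. Suppose that site percolation on the bipartite members of a bounded-degree hereditary class has bounded expected cluster size for every $p<1$. Then the multivariate independence polynomials of the whole class are zero-free around every interval $[0,\Lambda]$. As a consequence, we determine exactly which excluded induced subdivisions force such zero-free regions.

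We also prove two converses. A connected bipartite graph of bounded degree, with no symmetry assumed, has uniformly distinct Gibbs measures for some bounded fugacities if and only if it percolates uniformly. A periodic lattice of dimension at least two has a phase transition for some periodic fugacities if and only if it contains arbitrarily long induced subdivided claws.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph with fugacities $\bflambda=(\lambda_v)_{v\in V}$. The partition function of the hard-core model on $G$, or multivariate independence polynomial, is
\[
Z_{G,\bflambda}=\sum_{S\in\calI(G)}\lambda_S,\qquad\lambda_S=\prod_{v\in S}\lambda_v,
\]
where $\calI(G)$ is the collection of independent sets. A phase transition shows up as complex zeros approaching the positive real axis. We ask which graphs have a structure that prevents this at all fugacities.

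Say that a class $\calC$ of finite graphs has the \emph{Heilmann--Lieb property} if, for every $\Lambda>0$, there is an open set $F\subseteq\Cset$ containing $[0,\Lambda]$ such that $Z_{G,\bflambda}\neq0$ whenever $G\in\calC$ and $\bflambda\in F^{V(G)}$. The union of these sets is then a zero-free neighbourhood of $[0,\infty)$ for the univariate polynomials. An infinite graph has the property if the class of its finite induced subgraphs does.

Heilmann and Lieb~\cite{HL} proved that the univariate zeros are real and negative for line graphs, and Chudnovsky and Seymour~\cite{CSroots} extended this to claw-free graphs. Let $S_{t,t,t}$ be the tree formed by three paths of length $t$ with a common end. Our starting point is the following result.

\begin{theorem}[Jerrum--Patel~\cite{JP}]\label{thm:JP}
For all $t$ and $\Delta$, the $S_{t,t,t}$-free graphs of maximum degree at most $\Delta$ have the Heilmann--Lieb property.
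\end{theorem}

Our first theorem replaces the forbidden subgraph by a condition on percolation. In site percolation with parameter $p$, each vertex is open independently with probability $p$. Let $\chi_p(B)$ be the largest expected size of the open cluster of a vertex of $B$. Call a hereditary class \emph{subcritical} if, for each $p<1$, the quantity $\chi_p(B)$ is bounded over its \emph{bipartite} members $B$.

\begin{theorem}\label{thm:zerofree}
Every subcritical hereditary class $\calC$ of bounded degree has the Heilmann--Lieb property. Moreover, an infinite graph whose finite induced subgraphs lie in $\calC$ has a unique hard-core Gibbs measure for every bounded choice of nonnegative fugacities.
\end{theorem}

The graphs in $\calC$ may themselves percolate, as many line graphs do. Their bipartite induced subgraphs, however, are unions of paths and cycles. We prove Theorem~\ref{thm:zerofree} in Section~\ref{sec:zerofree}. By the interpolation method~\cite{Barvinok,PatelRegts}, it gives a deterministic fully polynomial-time approximation scheme for $Z_{G,\lambda}$ on $\calC$ at each fixed $\lambda>0$. In Section~\ref{sec:forests} we deduce two complete classifications.

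\begin{theorem}\label{thm:forests}
Fix $\Delta\geq3$ and a family $\calH$ of finite graphs.
\begin{itemize}
\item[(i)] The graphs of maximum degree at most $\Delta$ with no induced subdivision of a member of $\calH$ have the Heilmann--Lieb property if and only if $\calH$ contains a forest of maximum degree at most $3$.
\item[(ii)] For finite $\calH$, the $\calH$-free graphs of maximum degree at most $\Delta$ have the property if and only if $\calH$ contains a graph whose components are all paths or subdivided claws.
\end{itemize}
When the property fails in (i) or (ii), even the univariate zeros accumulate on $(0,\infty)$.
\end{theorem}

We next ask whether percolation forces a phase transition. For the Ising model the corresponding implication rests on spin-flip symmetry. On a general bipartite graph, nothing exchanges the two candidate phases of the hard-core model. We show in Section~\ref{sec:converse} that the fugacities can nevertheless be tuned to balance them. Let $\theta_v(p)$ be the probability that $v$ lies in an infinite open cluster.

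\begin{theorem}\label{thm:converse}
For an infinite connected bipartite graph $B$ of bounded degree, the following are equivalent.
\begin{itemize}
\item[(a)] There is $p<1$ with $\inf_v\theta_v(p)>0$.
\item[(b)] For some bounded fugacities, there are hard-core Gibbs measures $\mu,\mu'$ with
\[
\inf_v|\mu(v\in I)-\mu'(v\in I)|>0.
\]
\end{itemize}
If they hold, the fugacities can be taken bounded away from zero, and no graph containing $B$ as an induced subgraph has the Heilmann--Lieb property.
\end{theorem}

For arbitrary classes, Theorems~\ref{thm:zerofree} and~\ref{thm:converse} leave a gap, since a graph can percolate without doing so uniformly. We do not close that gap in general. We do close it for the graphs of most interest in statistical physics. A \emph{lattice of dimension $d$} is a connected, locally finite graph on which $\Zset^d$ acts freely by automorphisms with finitely many vertex orbits. Fugacities are \emph{periodic} if they are invariant under a subgroup of finite index.

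\begin{theorem}\label{thm:lattice}
For a lattice $G$ of dimension $d\geq2$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has the Heilmann--Lieb property.
\item[(b)] The hard-core Gibbs measure is unique for all bounded nonnegative fugacities.
\item[(c)] The hard-core Gibbs measure is unique for all periodic nonnegative fugacities.
\item[(d)] No bipartite induced subgraph of $G$ percolates at any $p<1$.
\item[(e)] $G$ is $S_{t,t,t}$-free for some $t$.
\end{itemize}
\end{theorem}

The implication from (e) to (a) is Theorem~\ref{thm:JP}. The reverse implication, proved in Section~\ref{sec:lattice}, says that every individual lattice outside the scope of that theorem has a phase transition.

It is necessary in Theorems~\ref{thm:converse} and~\ref{thm:lattice} to let the fugacity vary. Indeed, replace each even vertex of $\Zset^2$ by two nonadjacent twins. Constant fugacity $\lambda>0$ on this bipartite lattice corresponds to fugacities $2\lambda+\lambda^2$ and $\lambda$ on the two sides of $\Zset^2$. With unequal fugacities on the two sides, the Gibbs measure is unique~\cite{Hag97}.

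\subsubsection*{{\bf Related results}}
Comparing two independent samples through their disagreements is due to van den Berg~\cite{vdB} and van den Berg and Steif~\cite{vdBS}. Their criterion uses percolation on the whole graph, so on a percolating graph it applies only below some finite fugacity. Jerrum~\cite{Jerrum} used the bipartite graph formed by two samples to prove rapid mixing on $S_{t,t,t}$-free graphs of bounded degree. The new step in Theorem~\ref{thm:zerofree} is to dominate this graph by \emph{independent} percolation on a random bipartite induced subgraph. The passage from small disagreement clusters to zero-freeness is close in spirit to the work of Shao and Shi~\cite{ShaoShi}. Hlushchanka and Peters~\cite{HP} study zeros for recursively defined graph sequences, which may contain long claws.

H\"aggstr\"om~\cite{Hag00} showed that, on bounded-degree graphs, percolation is equivalent to a phase transition for several symmetric models, including the Ising and Widom--Rowlinson models. Phase coexistence for the hard-core model on bipartite graphs beyond $\Zset^d$ was studied by Cannon, Helmuth and Perkins~\cite{CHP} using Pirogov--Sinai theory; see also Hadas and Peled~\cite{HadasPeled}. The idea of tuning a field until two phases are stable comes from that theory~\cite{PS}. Here we tune one field per vertex, using supermodularity and a fixed-point theorem in place of a cluster expansion.

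\section{Notation}

For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ with a neighbour in $U$, and let $N[U]=U\cup\partial U$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We abbreviate the partition function of $G[U]$ to $Z_{\bflambda}(U)$, and $U\setminus\{v\}$ to $U-v$. Throughout, $\Delta\geq1$ is an upper bound on the degree.

For nonnegative fugacities on a finite graph, a \emph{hard-core sample} is a random independent set $I$ with probability proportional to $\lambda_I$. A \emph{Gibbs measure} on an infinite graph is a law for $I$ with the following property. For each finite $U$, conditionally on $I\setminus U$, the set $I\cap U$ is a hard-core sample on the vertices of $U$ with no neighbour in $I\setminus U$.

\section{Zero-free regions from percolation}\label{sec:zerofree}

The \emph{$q$-thinning} of a set keeps each element independently with probability $q$. We begin by showing that a hard-core sample is itself a thinning. The positivity argument is the familiar one of Shearer~\cite{Shearer} and Dobrushin~\cite{Dobrushin}.

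\begin{lemma}\label{lem:thin}
Let $G$ be finite, $\bflambda\in[0,\Lambda]^V$, and $q=4\Delta\Lambda/(1+4\Delta\Lambda)$. There is a random independent set whose $q$-thinning is a hard-core sample.
\end{lemma}

\begin{proof}
Put $x_v=\lambda_v(1-q)/q\leq1/(4\Delta)$ and $\gamma=1-1/(2\Delta)$. We claim that $Z_{-\mathbf x}(U)\geq\gamma Z_{-\mathbf x}(U-v)>0$ for all $v\in U\subseteq V$. By induction on $|U|$,
\[
\frac{Z_{-\mathbf x}(U)}{Z_{-\mathbf x}(U-v)}
=1-x_v\frac{Z_{-\mathbf x}(U\setminus N[v])}{Z_{-\mathbf x}(U-v)}
\geq1-x_v\gamma^{-\Delta}\geq1-2x_v\geq\gamma,
\]
as claimed. Therefore the polynomial
\[
f(\mathbf y)=\frac{Z_{G,(\lambda_vy_v/q-x_v)_v}}{Z_{G,\bflambda}}
=\sum_{S\in\calI(G)}\frac{\lambda_S\,Z_{-\mathbf x}(V\setminus N[S])}{q^{|S|}Z_{G,\bflambda}}\,y_S
\]
has nonnegative coefficients. Since $f(\mathbf1)=1$, it is the generating function of a random independent set. Thinning substitutes $y_v=1-q+qz_v$. This gives $Z_{G,(\lambda_vz_v)_v}/Z_{G,\bflambda}$, the generating function of a hard-core sample.
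\end{proof}

\begin{lemma}\label{lem:two}
Let $I,J$ be independent hard-core samples on a finite graph $G$, with fugacities $\bflambda,\bflambda'\in[0,\Lambda]^V$. Put $p(\Lambda)=1-(1+4\Delta\Lambda)^{-2}$.
\begin{itemize}
\item[(i)] There is a coupling in which $I\cup J$ is contained in the open set of site percolation, with parameter $p(\Lambda)$, on a random bipartite induced subgraph of $G$.
\item[(ii)] Suppose $\bflambda$ and $\bflambda'$ agree outside $D$, and let $S\subseteq V$. The total variation distance between $I\cap S$ and $J\cap S$ is at most the probability that some component of $G[I\cup J]$ meets both $S$ and $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Obtain $I,J$ by thinning independent random sets $I',J'$ given by Lemma~\ref{lem:thin}. The graph $G[I'\cup J']$ is bipartite. Given $I',J'$, its vertices belong to $I\cup J$ independently, each with probability at most $1-(1-q)^2=p(\Lambda)$. This proves (i).

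Part (ii) is the argument of~\cite{vdB}. On the event that no component meets both sets, exchange $I$ and $J$ on all components meeting $S$. This is a probability-preserving involution of that event, and it exchanges $I\cap S$ with $J\cap S$.
\end{proof}

We also need a uniform version of the fact that finite expected cluster size implies an exponential tail~\cite{AN}. Write $C(v)$ for the open cluster of $v$.

\begin{lemma}\label{lem:tail}
For all $\Delta$ and $\chi$ there is $a>0$ such that $\Ex e^{a|C(v)|}\leq2$ for every vertex $v$ of a finite graph $B$ with maximum degree at most $\Delta$ and $\chi_p(B)\leq\chi$.
\end{lemma}

\begin{proof}
Choose $M$ with $\sum_{m\leq M}1/(4\Delta m)>\chi$. Put $\eta=1/(\Delta M)$ and define $a$ by $e^{aM}(1+\eta/2)=1+\eta$. We prove the bound $1+\eta$ by induction on $|V(B)|$. The hypothesis passes to induced subgraphs.

Since $\sum_m\Pr(|C(v)|\geq m)\leq\chi$, some $m\leq M$ has $\Pr(|C(v)|\geq m)\leq1/(4\Delta m)$. Explore the cluster one vertex at a time, stopping if $m$ open vertices are found. In that case, the rest of the cluster is the union of the clusters of at most $\Delta m$ vertices in the unexamined graph. Expose these in turn, each in the graph that is still unexamined, and apply induction. We obtain
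\[
\Ex e^{a|C(v)|}\leq e^{aM}\Big(1+\frac{(1+\eta)^{\Delta m}-1}{4\Delta m}\Big)\leq e^{aM}(1+\eta/2)=1+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
Fix $\Lambda$. By Lemmas~\ref{lem:two}(i) and~\ref{lem:tail}, there is $a>0$ such that
\begin{equation}\label{eq:moment}
\Ex e^{a|K|}\leq2
\end{equation}
whenever $K$ is the component of a given vertex in the union of two independent samples, on a graph in $\calC$ with fugacities at most $\Lambda+1$. Put $\epsilon=a/(2\Delta+2)$. Choose an integer $r$, and then $\delta\in(0,1)$, so that
\begin{equation}\label{eq:choice}
2(\Lambda+2)\big(e^{-ar}+\delta(\Delta+1)^r\big)^{1/2}\leq1-e^{-\epsilon}.
\end{equation}

Let $G\in\calC$, and let each $\lambda_v\in\Cset$ be within distance $\delta$ of $[0,\Lambda]$. Write $\lambda_v=|\lambda_v|\omega_v$ with $|\omega_v|=1$, so that $|\lambda_v||\omega_v-1|\leq2\delta$. For $U\subseteq V$ put
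\[
W(U)=Z_{\bflambda}(U)/Z_{|\bflambda|}(U)=\Ex\,\omega_I,
\]
where $I$ is a sample on $G[U]$ with fugacities $|\lambda_v|$. We show by induction on $|U|$ that
\begin{equation}\label{eq:induction}
|W(U)|\geq e^{-\epsilon}|W(U-v)|>0\qquad(v\in U).
\end{equation}
Here $W(\emptyset)=1$.

Let $J$ be an independent copy of $I$, and let $\pi=\Pr(v\notin I)\geq1/(\Lambda+2)$. Then
\[
\pi\big(W(U)-W(U-v)\big)=\Ex\big[\omega_I(\mathbf1_{v\notin J}-\mathbf1_{v\notin I})\big].
\]
Only the event $v\in I\triangle J$ contributes. On that event, let $K$ be the component of $v$ in $G[I\cup J]$, with bipartition $K_0,K_1$, where $v\in K_0$. Otherwise let all three sets be empty. Given a nonempty $K$, the set $I\cap N[K]$ is equally likely to be $K_0$ or $K_1$. In either case the remainder of $I$ is a sample on $U\setminus N[K]$. Hence
\begin{equation}\label{eq:CD}
\pi\big(W(U)-W(U-v)\big)=\Ex\big[\tfrac12(\omega_{K_0}-\omega_{K_1})\,W(U\setminus N[K])\big].
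\end{equation}
This is a probabilistic form of an identity of Christoffel--Darboux type; compare Bencs~\cite{Bencs}.

Put $\xi=\frac12|\omega_{K_0}-\omega_{K_1}|$, so that $\xi\leq\min\{1,\frac12\sum_{u\in K}|\omega_u-1|\}$. If $|K|\leq r$, then $K$ lies in the ball of radius $r$ about $v$. Also $\Pr(u\in K)\leq2|\lambda_u|$. With \eqref{eq:moment}, these facts give
\[
\Ex\xi^2\leq\Ex\xi\leq2e^{-ar}+2\delta(\Delta+1)^r.
\]
For nonempty $K$, the induction hypothesis gives
\[
|W(U\setminus N[K])|\leq e^{\epsilon(\Delta+1)|K|}|W(U-v)|=e^{a|K|/2}|W(U-v)|.
\]
Applying Cauchy--Schwarz in \eqref{eq:CD}, followed by \eqref{eq:moment} and \eqref{eq:choice}, we find
\[
\Big|\frac{W(U)}{W(U-v)}-1\Big|\leq(\Lambda+2)\big(2\,\Ex\xi^2\big)^{1/2}\leq1-e^{-\epsilon}.
\]
This proves \eqref{eq:induction}, and so $Z_{G,\bflambda}\neq0$.

For uniqueness, fix a finite set $S$ and condition on the configuration at distance greater than $n$ from $S$. Two such conditions give fugacities that differ only at distance exactly $n$. By Lemma~\ref{lem:two} and subcriticality, the resulting laws on $S$ are at distance $O(|S|/n)$, uniformly in the conditions. Thus any two Gibbs measures agree on $S$.
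\end{proof}

\section{Graphs with no induced subdivision of a forest}\label{sec:forests}

\begin{lemma}\label{lem:pathwidth}
For fixed $k$, $\Delta$ and $p<1$, the quantity $\chi_p(B)$ is bounded over graphs $B$ of pathwidth at most $k$ and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ there are no edges. All constants below depend only on $k,\Delta,p$. We may assume that $B$ is connected. Take a path decomposition of width at most $k$ with nonempty bags, and a shortest path $P=x_1\cdots x_n$ from the first bag to the last. It meets every bag, so $\chi_p(B-P)\leq\chi_0$ by induction.

Let $Y_j$ be the total size of the open clusters of $B-P$ that contain a neighbour of $x_j$. Lemma~\ref{lem:tail} gives $\Pr(Y_j\geq y)\leq Ae^{-by}$ for constants $A,b>0$. Since $P$ is a shortest path, such a cluster can be adjacent to $x_{j'}$ only if
\begin{equation}\label{eq:jump}
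|j'-j|\leq Y_j+1.
\end{equation}
Choose $s$ with $2\sum_{y>s}Ae^{-by}\leq1/2$. For an integer $\ell>s$, call an index $i$ \emph{blocked} if $x_j$ is closed whenever $|j-i|\leq s$, and $Y_j<|j-i|$ whenever $s<|j-i|\leq\ell$. Conditions involving $j\notin[1,n]$ are omitted. This event has probability at least $c=(1-p)^{2s+1}/2$. It depends only on vertices within distance $2\ell$ of $x_i$, so the events for indices spaced $5\ell$ apart are independent.

Fix $j_0$. Except with probability $2(1-c)^\ell+(10\ell^2+1)Ae^{-b\ell}$, both of the following hold:
\begin{itemize}
\item on each side of $j_0$, within distance $5\ell^2$, there is a blocked index or an end of $P$;
\item $Y_j<\ell$ whenever $|j-j_0|\leq5\ell^2$.
\end{itemize}
By \eqref{eq:jump}, the cluster of $x_{j_0}$ then cannot pass these blocked indices. Its size is therefore at most $(10\ell^2+1)\ell$. It follows that $\Ex|C(x_{j_0})|\leq\chi_1$ for a constant $\chi_1$.

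For $v\notin P$, first expose its cluster $D$ in $B-P$. The rest of $C(v)$ lies in the clusters of at most $\Delta|D|$ vertices of $P$ in the unexamined graph. Hence $\Ex|C(v)|\leq\chi_0(1+\Delta\chi_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Hickingbotham~\cite{Hick} proved the following. For all $h$ and $\Delta$, every graph of maximum degree at most $\Delta$ and sufficiently large pathwidth has an induced subgraph that is a subdivision of the complete binary tree of height $h$, or the line graph of such a subdivision. For $h\geq2$ the second outcome contains a triangle, so it cannot occur in a bipartite graph.

Every forest of maximum degree at most $3$ is an induced subgraph of some complete binary tree. If $\calH$ contains such a forest, the bipartite members of the class in (i) therefore have bounded pathwidth. The class is subcritical by Lemma~\ref{lem:pathwidth}, and Theorem~\ref{thm:zerofree} applies. A forest of paths and subdivided claws is an induced subgraph of each of its subdivisions, so the same argument covers (ii).

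For the converses, let $\mathcal T_k$ consist of the induced subgraphs of complete binary trees with each edge subdivided $2k$ times. For every $k\geq0$, the univariate zeros for $\mathcal T_k$ accumulate on $(0,\infty)$, by~\cite[Section~6]{JP}. If the condition in (i) fails, the class contains $\mathcal T_0$. If the condition in (ii) fails, the class contains $\mathcal T_k$ as soon as $2k$ exceeds the order of every member of $\calH$.
\end{proof}

\section{Phase coexistence without symmetry}\label{sec:converse}

We first record that distinct Gibbs measures give rise to zeros. The argument is standard; see Regts~\cite{Regts}.

\begin{lemma}\label{lem:montel}
Suppose an infinite graph of bounded degree has the Heilmann--Lieb property. For bounded fugacities, all its Gibbs measures have the same one-vertex marginals.
\end{lemma}

\begin{proof}
Let $F$ be a zero-free set for an interval $[0,\Lambda]$ containing the fugacities. It contains a disc of some radius $\delta$ about $0$. Choose a connected open neighbourhood $\Omega$ of $[0,1]$ with $z\lambda_v\in F$ for all $z\in\Omega$ and all $v$. For finite $U\ni o$, put
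\[
R_{U,o}(z)=Z_{z\bflambda}(U\setminus N[o])/Z_{z\bflambda}(U-o).
\]
Varying the fugacity at $o$ shows that $1+xR_{U,o}(z)\neq0$ for $|x|<\delta$. Thus $|R_{U,o}|\leq1/\delta$ on $\Omega$.

Let $u_1,u_2,\dots$ be the neighbours of $o$ in $U$, and put $U_i=U\setminus\{o,u_1,\dots,u_{i-1}\}$. Then $R_{U,o}=\prod_i(1+z\lambda_{u_i}R_{U_i,u_i})^{-1}$. By induction, each Taylor coefficient at $0$ depends only on the part of $U$ within a bounded distance of $o$. Montel's theorem and the identity theorem now show that $R_{U_n,o}(1)$ converges whenever $U_n$ contains the ball of radius $n$ about $o$, and that the limit does not depend on the sequence. So the conditional probability that $o$ is occupied has a limit independent of the boundary conditions.
\end{proof}

For the rest of this section, $B$ is infinite, connected and bipartite, with sides $L$ and $R$. Encode an independent set by spins: $\sigma_v=+1$ if $v\in L$ is occupied or $v\in R$ is vacant, and $\sigma_v=-1$ otherwise. On an edge $uv$ with $u\in L$, the pair $(\sigma_u,\sigma_v)=(+,-)$ is forbidden. The pair $(-,+)$ means that both ends are vacant, and we call such an edge a \emph{wall}. Fix $\beta\geq1$. Given real fields $h_v$, take
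\begin{equation}\label{eq:fugacity}
\lambda_v=\begin{cases}e^{\beta\deg v+2h_v},&v\in L,\\ e^{\beta\deg v-2h_v},&v\in R.\end{cases}
\end{equation}
Occupying an available vertex $v$ removes $\deg v$ walls. Up to normalisation, therefore, each wall has weight $e^{-\beta}$ and each spin has weight $e^{h_v\sigma_v}$. For a finite set $A$, define
\[
Z^\pm(A)=\sum_\sigma\exp\Big(-\beta\,\mathrm{walls}(\sigma)+\sum_{v\in A}h_v\sigma_v\Big),
\]
summing over permitted configurations equal to $\pm1$ everywhere outside $A$. In particular, $Z^\pm(\emptyset)=1$. Exchanging the names $L,R$ and negating all spins and fields exchanges the definitions of $Z^+$ and $Z^-$. Put $h_0=\beta\Delta$.

\begin{lemma}\label{lem:super}
\begin{itemize}
\item[(i)] $Z^\pm(A)Z^\pm(A')\leq Z^\pm(A\cup A')Z^\pm(A\cap A')$.
\item[(ii)] Let $A\neq\emptyset$. If $h=h_0$ on $A$, then $Z^-(A)<Z^+(A)$. If $h=-h_0$ on $A$, then $Z^+(A)<Z^-(A)$.
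\end{itemize}
\end{lemma}

\begin{proof}
For (i), consider configurations equal to $+1$ outside $A\cup A'$, with weight zero if forbidden. Each edge factor is log-supermodular, and hence so is the weight. Suppose $\sigma=+1$ outside $A$ and $\sigma'=+1$ outside $A'$. Then $\sigma\vee\sigma'=+1$ outside $A\cap A'$, and $\sigma\wedge\sigma'=+1$ outside $A\cup A'$. The four functions theorem~\cite{AD} gives the inequality for $Z^+$, since the field factors of the fixed spins cancel. The case of $Z^-$ is symmetric.

For (ii), it suffices to treat $h=h_0$. Let $m\geq1$ be the number of edges leaving $A$, and let $Q_0$ be the set of their ends in $A$. Let $Q$ consist of $Q_0$ and the neighbours in $A$ of $Q_0\cap L$. Then $|Q|\leq\Delta m$.

Given $\sigma$ counted by $Z^-(A)$, obtain $\sigma'$ by setting all spins in $Q$ and outside $A$ to $+1$. This is permitted: a vertex of $R$ that is still negative has all its neighbours in $A\setminus Q$. Let $S\subseteq Q$ be the set of changed spins in $A$. The pair $(\sigma',S)$ determines $\sigma$. The walls of $\sigma'$ lie inside $A$. Each of these walls, and each edge leaving $A$, is a wall of $\sigma$ unless it meets $S$. Thus
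\[
\mathrm{walls}(\sigma)\geq\mathrm{walls}(\sigma')+m-\Delta|S|.
\]
The field weight of $\sigma$ is $e^{-2h_0|S|}$ times that of $\sigma'$. Summing over $S$ gives
\[
Z^-(A)/Z^+(A)\leq e^{-\beta m}(1+e^{-\beta\Delta})^{\Delta m}\leq\exp\big(m(\Delta e^{-\beta\Delta}-\beta)\big)<1.\qedhere
\]
\end{proof}

The next lemma takes the place of spin-flip symmetry. It supplies fields for which no division of a region between the two phases has greater weight than either phase alone, even when the interface is free of charge.

\begin{lemma}\label{lem:balance}
For every finite $U\subseteq V(B)$ there is $h\in[-h_0,h_0]^U$ such that
\[
Z^-(A)\,Z^+(U\setminus A)\leq Z^+(U)=Z^-(U)\qquad\text{for all }A\subseteq U.
\]
\end{lemma}

\begin{proof}
Put $g_h(A)=Z^-(A)Z^+(U\setminus A)$. By Lemma~\ref{lem:super}(i), $\log g_h$ is supermodular. Its maximisers are therefore closed under unions and intersections. Let $M(h)$ be the convex hull of their indicator vectors. For $x\in[0,1]^U$, let $T(x)$ be the set of maximisers of $\sum_vh'_v(2x_v-1)$ over $h'\in[-h_0,h_0]^U$.

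The correspondence $(h,x)\mapsto T(x)\times M(h)$ has a closed graph and nonempty convex values. Kakutani's theorem gives $h\in T(x)$ with $x\in M(h)$.

Let $A_0$ be the smallest maximiser of $g_h$. On $A_0$ we have $x=1$, and hence $h=h_0$. If $A_0$ were nonempty, Lemma~\ref{lem:super} would give
\[
g_h(A_0)<Z^+(A_0)Z^+(U\setminus A_0)\leq Z^+(U)=g_h(\emptyset),
\]
a contradiction. So $\emptyset$ is a maximiser. Similarly, outside the largest maximiser we have $x=0$ and $h=-h_0$. The same argument shows that $U$ is a maximiser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose (b) holds with fugacities at most $\Lambda$. Condition outside the ball of radius $n$ about $v$ and apply Lemma~\ref{lem:two}. The difference of the marginals at $v$ is at most the probability that percolation on $B$ with parameter $p(\Lambda)$ joins $v$ to distance $n$. Letting $n\to\infty$ gives (a).

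Suppose (a) holds. Then it also holds for bond percolation, whose percolation probabilities are at least those of site percolation. Easo, Severo and Tassion~\cite{EST} proved that uniform bond percolation at some $p<1$ is equivalent to the following property: for some $\kappa\geq1$, every vertex is separated from infinity by at most $\kappa^m$ minimal edge cutsets of size $m$, for every $m$. Take $\beta=\log(5\kappa)$.

Let $U$ be a finite set such that $B-U$ has no finite component, and take $h$ from Lemma~\ref{lem:balance}. Let $\mu_U^\pm$ be the measures with partition functions $Z^\pm(U)$. Suppose $\sigma=+1$ outside $U$ and $\sigma_o=-1$. Let $D$ be the component of $o$ among the negative spins, and let $A$ be $D$ together with the finite components of $B-D$. Then $A\subseteq U$. The edges leaving $A$ form a minimal cutset separating $o$ from infinity, and this cutset determines $A$. Each of its edges has a negative end in $A$ and a positive end outside.

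For a given cutset of size $m$, the configurations with this pattern on its edges have total weight at most
\[
e^{-\beta m}Z^-(A)Z^+(U\setminus A)\leq e^{-\beta m}Z^+(U).
\]
Hence, for every $o\in U$,
\[
\mu_U^+(\sigma_o=-1)\leq\sum_{m\geq1}\kappa^me^{-\beta m}=\tfrac14.
\]
Applying Lemma~\ref{lem:balance} to $U\setminus A$ gives $\mu_U^-(\sigma_o=+1)\leq\frac14$ in the same way.

Let $U$ increase to $V(B)$, and pass to a subsequence along which the fields converge pointwise and both measures converge weakly. The limiting fugacities \eqref{eq:fugacity} lie in $[e^{-2\beta\Delta},e^{3\beta\Delta}]$. Finite-volume conditional probabilities are continuous in the fugacities, so both limits are Gibbs measures for them. Their marginals differ by at least $\frac12$ at every vertex. This proves (b). The last assertion follows from Lemma~\ref{lem:montel}.
\end{proof}

\section{Lattices}\label{sec:lattice}

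We will assemble copies of a long claw into an induced subdivision of the honeycomb lattice. The legs of a given claw may wind around one another, so we cannot assume that they can be extended separately. We use the three-in-a-tree theorem to find a claw whose ends are accessible.

\subsection{Strip decompositions}

An \emph{extended strip decomposition} of $G$ consists of a simple graph $H$ and a partition of $V(G)$ into possibly empty \emph{atoms} $\eta(x)$, $\eta(e)$ and $\eta(xyz)$. These are indexed by the vertices, edges and triangles of $H$. Each edge $e$ also has an \emph{interface} $\eta(e,x)\subseteq\eta(e)$ at each of its ends $x$. Distinct interfaces at the same vertex $x$ are completely joined in $G$. Every other edge of $G$ between different atoms joins $\eta(x)$ to an interface at $x$, or joins $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for an edge $xy$ of that triangle.

We use the following theorem of Chudnovsky and Seymour~\cite{CStree}, in the form with nonempty interfaces stated in~\cite{MMM}.

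\begin{theorem}\label{thm:tree}
Let $G$ be a finite connected graph with a set of at least three terminals, no three of which lie in an induced tree. Then $G$ has an extended strip decomposition in which all interfaces are nonempty and each terminal $z$ satisfies $\{z\}=\eta(e,x)$ for some edge $e$ with an end $x$ of degree one.
\end{theorem}

In such a decomposition, for $e=xy$, put
\[
A_e=\eta(e)\cup\eta(x)\cup\eta(y)\cup\bigcup_z\eta(xyz).
\]
These sets cover $V(G)$, and each contains at most two terminals. Every vertex of $\partial A_e$ lies in another interface at $x$ or at $y$. It is therefore adjacent to all of $\eta(e,x)$ or to all of $\eta(e,y)$, and so
\begin{equation}\label{eq:boundary}
|\partial A_e|\leq2\Delta.
\end{equation}

\begin{lemma}\label{lem:particle}
If $G$ has such a decomposition and contains an induced copy $T$ of $S_{t,t,t}$, then $|A_e|>t/12$ for some $e$.
\end{lemma}

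\begin{proof}
Suppose not. Define a graph $\Gamma$ on $E(H)$ by joining $e$ and $f$ when they share an end $x$ and $T$ meets both $\eta(e,x)$ and $\eta(f,x)$. In this case put $S_{ef}=V(T)\cap(\eta(e,x)\cup\eta(f,x))$. This set is connected in $T$. Since $T$ has no triangle, it meets at most two interfaces at any $x$. Hence $\Gamma$ has maximum degree at most two.

Along any path in $T$, list the edge atoms visited, omitting consecutive repetitions. The path passes from $\eta(e)$ to the next atom $\eta(f)$ either directly or through a single vertex or triangle atom. In each case $ef\in E(\Gamma)$ and the path meets $S_{ef}$. So the list is a walk in $\Gamma$.

Apply this to the three legs of $T$, each read from the centre. No leg lies in a single atom, so the three walks are nonempty. Their initial vertices are pairwise equal or adjacent, because two legs together form a path. Each vertex of a leg belongs to $A_e$ for some $e$ on its walk. Each walk therefore visits at least $12$ vertices of $\Gamma$.

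All three walks lie in one component, which is a path or a cycle. Each traverses the first six edges in one of the two directions from its start. Two do so in the same direction, and these share at least five edges. But if two walks share $ef$, then the connected set $S_{ef}$ meets two legs and so contains the centre. The centre lies in at most one edge atom, and hence in at most two sets $S_{ef}$. This is a contradiction.
\end{proof}

\subsection{Finding a honeycomb}

\begin{lemma}\label{lem:honeycomb}
Let $G$ be a lattice of dimension $d\geq2$ containing an induced $S_{t,t,t}$ for every $t$. Then $G$ contains a bipartite induced subdivision of the honeycomb lattice, with at least two internal vertices on each edge. It is invariant, with finitely many orbits, under a rank-two subgroup of $\Zset^d$.
\end{lemma}

\begin{proof}
Choose a finite connected set $D$ whose translates $D_x$, for $x\in\Zset^d$, cover $V(G)$ and intersect for neighbouring sites $x$. We call these translates \emph{cells}. Each vertex lies in at most $|D|$ cells. Choose an integer $\rho\geq1$ such that $D_x$ and $D_y$ are anticomplete whenever $\|x-y\|_\infty\geq\rho$. Put
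\[
m=2\Delta|D|,\qquad s=m^d|D|,\qquad k=s+2\Delta+3.
\]
Let $Q=\{-n,\dots,n\}^d$ and $U=\bigcup_{x\in Q}D_x$. Take $n>\max\{m,2\rho k\}$ large enough that $U$ contains an induced $S_{t,t,t}$ with $t=12s$.

We first observe that, for any set $X$ of at most $2\Delta$ vertices, $U\setminus X$ has a connected subset containing all but at most $s$ vertices of $U$. At most $m$ sites have a cell meeting $X$. Take the union of all coordinate hyperplanes of $Q$ that contain none of these sites. There is such a hyperplane in every direction, so the union is connected, as $d\geq2$. It omits at most $m^d$ sites. Its cells form the required subset.

For $1\leq i\leq k$, let $\Sigma_i$ be the segment of sites $(2\rho i,0,\dots,0,j)$ with $n\leq j\leq n+2\rho$. Choose $z_i$ in the cell at the top of $\Sigma_i$. Within the cells of $\Sigma_i$, take a shortest path $P_i$ from $z_i$ to a vertex with a neighbour $b_i\in U$. The paths $P_i$ are induced, pairwise anticomplete and disjoint from $U$. Only their last vertices have neighbours in $U$, and the $b_i$ are distinct. In the connected graph $G'=G[U\cup P_1\cup\dots\cup P_k]$, each $z_i$ has degree one.

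We claim that some induced tree of $G'$ contains three of the $z_i$. Otherwise, apply Theorem~\ref{thm:tree} and Lemma~\ref{lem:particle} to obtain a set $A_e$ containing more than $s$ vertices of our claw. (The proof of that lemma uses only the sizes $|A_e\cap V(T)|$, and so gives this stronger conclusion.) Let $X=\partial A_e$ in $G'$. By \eqref{eq:boundary}, there is a connected $U'\subseteq U\setminus X$ with $|U\setminus U'|\leq s$. It meets $A_e$, so it lies in $A_e$. For at least $k-s-2\Delta=3$ indices $i$, we have $b_i\in U'$ and $P_i\cap X=\emptyset$. Then $A_e$ contains three terminals, which is impossible.

A minimal subtree containing three terminals is thus an induced subdivided claw $Y$. Let $Q^+=\{-n-\rho,\dots,n+\rho\}^d$. The centre of $Y$ lies in a cell of $Q^+$. The leg ending at $z_i$ lies in the cells of $Q^+\cup\Sigma_i$. Let $\Phi$ be the figure consisting of $Q^+$ and the three relevant segments.

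Draw the honeycomb periodically in the plane of the first and last coordinates, with two vertices and three edges per period. Draw its vertices as disjoint squares and its edges as disjoint rectilinear curves with rational corners. Bend the edges around each square so that all three leave through its top side. Scale the drawing by a large integer and put a translate of $\Phi$ in each square. Join its three segment tips to the three exit points: the middle tip goes straight up, and the outer tips go sideways and then up. After enough scaling, we have a periodic family of lattice paths joining tips, one for each honeycomb edge. Each path is at distance at least $\rho$ from all other paths, all translates of $Q^+$, and all segments other than its own two.

Place the corresponding translate of $Y$ at each honeycomb vertex. For a honeycomb edge $e$, let $W_e$ consist of its two legs, without their centres, together with the cells along its lattice path. The sets $W_e$ are connected and pairwise anticomplete. Each centre has exactly one neighbour in $W_e$ if it is an end of $e$, and none otherwise. In each $W_e$, choose periodically a shortest path between the neighbours of the two centres. These paths and the centres induce the required subdivision.

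Each hexagonal face has two edges from each of the three edge orbits, so its subdivided length is even. The faces generate the cycle space, and the subdivision is therefore bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
If (e) holds, the proof of Theorem~\ref{thm:forests} shows that the finite induced subgraphs of $G$ form a subcritical class. This gives (d), and Theorem~\ref{thm:zerofree} gives (a), (b) and (c).

Suppose (e) fails, and let $B$ be the subdivision from Lemma~\ref{lem:honeycomb}. Its edges have bounded subdivided length, so it percolates for $p$ near $1$, and (d) fails.

Give $B$ the fugacities \eqref{eq:fugacity}, with $h=0$ on the vertices of degree two. Summing out the $\ell\geq2$ internal vertices of a subdivided edge gives a positive function $M(\sigma,\sigma')$ of the spins at its ends. It is at least $1$ when they agree. It is at most $2^\ell e^{-\beta}$ when they differ, since there must then be a wall. Write
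\[
M(\sigma,\sigma')=c\,e^{J\sigma\sigma'+b\sigma+b'\sigma'},\qquad
J=\tfrac14\log\frac{M(+,+)M(-,-)}{M(+,-)M(-,+)}\geq\tfrac12(\beta-\ell\log2).
\]
At each vertex of degree three, choose $h$ to cancel the three linear terms from its edges. The spins at these vertices now form a zero-field ferromagnetic Ising model on the honeycomb. For large $\beta$, the Peierls argument gives two Gibbs measures with different marginals. Filling in the internal vertices according to their conditional laws gives two hard-core Gibbs measures on $B$.

Set all other fugacities of $G$ to zero. If $d>2$, first repeat the construction on pairwise anticomplete translates in the remaining $d-2$ directions. The resulting fugacities are periodic, so (c) and (b) fail. By Lemma~\ref{lem:montel}, (a) fails too.
\end{proof}

\section{Concluding Remarks}

We conjecture that the converse of Theorem~\ref{thm:zerofree} holds for every hereditary class of bounded degree. We have proved it for lattices and for the classes in Theorem~\ref{thm:forests}, and Theorem~\ref{thm:converse} handles uniform percolation. The difficulty in general is illustrated by large, well-connected regions joined through many long paths. Such a graph can percolate while having too many cutsets for the Peierls sum to converge.

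It would also be interesting to know whether the equivalence of (a), (b), (d) and (e) in Theorem~\ref{thm:lattice} extends to all one-ended quasi-transitive graphs. By Theorem~\ref{thm:converse}, it would suffice to turn arbitrarily long induced claws into a uniformly percolating bipartite induced subgraph.

\end{document}
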